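\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Av}{\operatorname{Av}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{A short proof of asymptotic $\varepsilon$-freeness.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Charlesworth and Collins that independently rotated matrices, acting on prescribed factors of a tensor product, are asymptotically $\varepsilon$-free.
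We show by induction on length that a reduced centred word becomes small when any one of the factors it acts on is traced out.
The only tools are the invariance of Haar measure and H\"older's inequality.
The orthogonal case follows with one extra estimate.
\end{abstract}

\maketitle

\section{Introduction.}

$\varepsilon$-freeness, due to M\l{}otkowski \cite{Ml} and developed by Speicher and Wysocza\'nski \cite{SW}, is a relation between subalgebras in which some pairs are classically independent and the others are free.
Charlesworth and Collins proved in \cite{CC} that it governs the large $N$ limit of matrices which act on some of the factors of $\C^N\otimes\cdots\otimes\C^N$ and are conjugated there by independent Haar unitaries.
Morampudi and Laumann \cite{ML} had described the same phenomenon by diagrammatic methods.

The model has since been adapted to permutation matrices in \cite{CdS}, and its Gaussian versions appear in the work on strong convergence of Magee and Thomas \cite{MT} and of Chen, Garza-Vargas and van Handel \cite{CGV}.
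Nechita and Park \cite{NP} study related tensor embeddings through cumulants.
Gilliers and Jekel \cite{GJ} extend the theorem to a mixture of five independences, following the method of \cite{CC}.
That method expands a mixed moment by the Weingarten formula, counts indices on each tensor factor, and inserts the asymptotics of the Weingarten function.
It then identifies the leading terms through the correspondence between geodesic permutations and non-crossing partitions, and finds a fixed point in each of them.

The aim of this note is to prove the theorem without any of these steps.
We differentiate the invariance of Haar measure once, which gives an equation of Schwinger--Dyson type.
This device is well known.
For a single tensor factor it is combined with concentration of measure to prove asymptotic freeness; see Collins, Guionnet and Maurel-Segala \cite{CGM} and \cite[Section 5.4]{AGZ}.
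Bonnin and Bordenave \cite{BB} use it for random tensors, and the derivation involved is a matrix form of the one in Voiculescu's theory of liberation \cite{Vo}.
With several factors the equation contains partial traces, which are matrices, so it does not close up on moments.
Our contribution is to run the induction on the $2$-norms of these partial traces.
The equation then closes, and no separate concentration or variance estimate is needed.

Section~\ref{sec:prelim} fixes the terminology, and Section~\ref{sec:model} states the theorem.
The proof occupies Section~\ref{sec:formula}.
Section~\ref{sec:further} treats orthogonal matrices and tensor factors of unequal size.

\section{Preliminaries.}
\label{sec:prelim}

Throughout, $\varepsilon$ is a symmetric $\{0,1\}$-valued matrix with zero diagonal, indexed by a set $\I$.

\begin{defn}\label{def:free}
A tuple $(\iota_1,\ldots,\iota_k)\in\I^k$ is \emph{reduced} if, for each pair $j<m$ with $\iota_j=\iota_m$, some $\ell$ strictly between them has $\iota_\ell\neq\iota_j$ and $\varepsilon_{\iota_j\iota_\ell}=0$.
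Unital subalgebras $(\A_\iota)_{\iota\in\I}$ of a non-commutative probability space $(\A,\varphi)$ are \emph{$\varepsilon$-free} if
\begin{enumerate}
\item $\A_\iota$ commutes with $\A_\kappa$ when $\varepsilon_{\iota\kappa}=1$;
\item $\varphi(x_1\cdots x_k)=0$ when $k\geq1$, $(\iota_1,\ldots,\iota_k)$ is reduced, and $x_j\in\A_{\iota_j}\cap\ker\varphi$ for all $j$.
\end{enumerate}
\end{defn}

Any block of consecutive entries of a reduced tuple is again reduced.

We write $\tr$ for the normalized trace.
For a random matrix $x$ and $1\leq p<\infty$, put $\|x\|_p=(E\tr|x|^p)^{1/p}$.
These norms increase with $p$, are unchanged by adjoints and by multiplication by unitaries, dominate $|E\tr x|$, and satisfy H\"older's inequality $\|xy\|_r\leq\|x\|_p\|y\|_q$ for $1/r=1/p+1/q\leq 1$.

\begin{defn}
A sequence $x=(x^{(N)})_N$ of random matrices is \emph{bounded} if $\sup_N\|x^{(N)}\|_p<\infty$ for every $p<\infty$.
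For bounded sequences, $x\approx y$ means that $\|x^{(N)}-y^{(N)}\|_2\to0$.
\end{defn}

We usually omit the superscript $N$.
By H\"older's inequality, bounded sequences form a $*$-algebra.
The relation $x\approx0$ survives multiplication by a bounded $y$ on the right, since $\|xy\|_2^2\leq\|x\|_2\|yy^*x^*\|_2$, and hence also on the left, by taking adjoints.

\begin{defn}\label{def:limit}
A family of sequences of random matrices, whose entries have moments of all orders, has a \emph{limiting $*$-distribution} if the normalized trace of each $*$-polynomial in the family converges in $L^2$ to a constant.
\end{defn}

For deterministic matrices this is ordinary convergence of $*$-moments.
For random ones it implies convergence of the expected $*$-moments.

\section{Description of the model.}
\label{sec:model}

\subsection{The statement.}
Let $S$ be a finite set, whose elements we call \emph{strings} as in \cite{CC}, and let $\M=\bigotimes_{s\in S}M_N(\C)$.
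For $T\subseteq S$, let $\M_T\subseteq\M$ be the unital subalgebra generated by the tensor factors indexed by $T$.
Choose a non-empty set $\K_\iota\subseteq S$ for every $\iota\in\I$, and put
\[
\varepsilon_{\iota\kappa}=1\quad\Longleftrightarrow\quad\K_\iota\cap\K_\kappa=\emptyset .
\]
Let $(U_\iota)_{\iota\in\I}$ be independent, with $U_\iota$ a Haar unitary of $\M_{\K_\iota}$.

\begin{thm}[{\cite[Theorem 4]{CC}}]\label{thm:main}
Let the matrices $A_{\iota,\alpha}\in\M_{\K_\iota}$, $(\iota,\alpha)\in\I\times J$, be deterministic, or random and jointly independent of the unitaries.
Assume that $(A_{\iota,\alpha})_{\alpha\in J}$ has a limiting $*$-distribution for each $\iota$, and set $a_{\iota,\alpha}=U_\iota A_{\iota,\alpha}U_\iota^*$.
Then $(a_{\iota,\alpha})_{(\iota,\alpha)\in\I\times J}$ has a limiting $*$-distribution, in which the families $(a_{\iota,\alpha})_{\alpha\in J}$ generate $\varepsilon$-free $*$-algebras.
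\end{thm}

No bound on operator norms is assumed, and $\I$ and $J$ are arbitrary.
The proof in \cite{CC} treats deterministic $A_{\iota,\alpha}$ and gives convergence in expectation, so it establishes a special case of this statement.
For random $A_{\iota,\alpha}$ it would not be enough to assume convergence in expectation: independent random signs, viewed as scalar matrices on a common string, are not asymptotically free.

\subsection{An example.}
The following case shows how reducedness will be used.
Take three strings, let $x,x'$ be traceless matrices acting on the first two, and let $y$ be a traceless matrix acting on the last two.
Let $P$ be the normalized partial trace over the first two strings.
Under $P$ we may move $x'$ cyclically, so with $c=\tr(x'x)$,
\[
P(xyx')=P\big((x'x-c)\,y\big)+c\,P(y).
\]
The words on the right are shorter, their letters are traceless, and each of them acts on a string which $P$ traces out.
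Our induction will show that such terms are small.
If instead $y$ acted on the third string alone, then $xyx'$ would not be reduced, and the term $cP(y)=cy$ would remain.

\section{The formula and the induction.}
\label{sec:formula}

\subsection{Partial traces.}
For $T\subseteq S$, let $P_T:\M\to\M$ apply the map $x\mapsto\tr(x)1$ on each string of $T$ and the identity on the others.
Write $P_s=P_{\{s\}}$.
One sees on simple tensors that $P_T$ commutes with adjoints, that $P_TP_s=P_T$ for $s\in T$, that $\tr(xP_T(y))=\tr(P_T(x)y)$, and that
\begin{equation}\label{eq:rules}
P_T(ax)=aP_T(x)\quad(a\in\M_{S\setminus T}),
\qquad\qquad
P_T(xb)=P_T(bx)\quad(b\in\M_T).
\end{equation}

We use the standard description of $P_T$ as a finite average.
Let $V\in\M_T$ be the tensor product of $N\times N$ signed permutation matrices $V_s$, $s\in T$, and let $\Av_T$ be the uniform average over all choices of these.

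\begin{lem}\label{lem:average}
For a random matrix $x$ in $\M$ and $s\in T$,
\[
\Av_T\,V^*xV=P_T(x)
\qquad\text{and}\qquad
\Av_T\|P_s(V^*x)\|_2^2=N^{-2}\|x\|_2^2 .
\]
In particular, $P_T$ is a contraction for every $\|\cdot\|_p$.
\end{lem}

\begin{proof}
The entries $v_{ab}$ of $V_s$ satisfy
\begin{equation}\label{eq:entries}
\Av_T\,v_{ab}v_{cd}=N^{-1}\delta_{ac}\delta_{bd}.
\end{equation}
So for a matrix unit $e_{ab}$, the average of $V_s^*e_{ab}V_s$ is $\tr(e_{ab})1$, which gives the first identity.
For the second, the factors of $V^*$ on strings other than $s$ come out of $P_s$ by \eqref{eq:rules} and do not affect the norm.
Write $x=\sum_{a,b}e_{ab}\otimes x_{ab}$, with $e_{ab}$ on the string $s$.
Then $P_s(V_s^*x)=N^{-1}\sum_{a,b}v_{ab}\,1\otimes x_{ab}$, and by \eqref{eq:entries} its squared norm has average $N^{-3}\sum_{a,b}\|x_{ab}\|_2^2=N^{-2}\|x\|_2^2$.
\end{proof}

\subsection{A Schwinger--Dyson formula over tensors.}
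Let $\A_\iota$ be the unital $*$-algebra of sequences generated by $(a_{\iota,\alpha})_{\alpha\in J}$.
For $x\in\A_\iota$, the hypothesis says that $\tr x$ converges in $L^2$ to a constant $\varphi(x)$.
Applying this to the powers of $x^*x$ shows that $x$ is bounded.

A \emph{word} is a product $w=x_1\cdots x_k$ with $k\geq1$ and specified letters $x_j\in\A_{\iota_j}$.
Given a word, we write
\[
w_j=x_1\cdots x_j,\qquad w_0=1,\qquad \K=\K_{\iota_1},\qquad B=\{j:\iota_j=\iota_1\},
\]
and we define
\begin{equation}\label{eq:Delta}
\Delta=\sum_{j\in B}\big(P_\K(w_{j-1})\,x_j-P_\K(w_j)\big)\,x_{j+1}\cdots x_k .
\end{equation}

\begin{prop}\label{prop:SD}
For every word $w$ and every $s\in\K$, we have $E\tr\big(\Delta\,P_s(w^*)\big)=O(N^{-1})$.
\end{prop}

\begin{proof}
For a deterministic $H\in\M_\K$ put
\[
D_H(w)=\sum_{j\in B}w_{j-1}\,(Hx_j-x_jH)\,x_{j+1}\cdots x_k ,
\]
and define $D_H(w^*)$ in the same way, by replacing in turn each $x_j^*$, $j\in B$, by $Hx_j^*-x_j^*H$ in $x_k^*\cdots x_1^*$.

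Suppose that $H^*=-H$ and $t$ is real.
Replacing $U_{\iota_1}$ by $e^{tH}U_{\iota_1}$ conjugates the letters $x_j$, $j\in B$, by $e^{tH}$ and leaves the other letters alone.
By invariance of Haar measure, it does not change $E\tr(V^*wP_s(w^*))$ for any fixed $V\in\M$.
The trace here is a polynomial in the entries of $e^{\pm tH}$ with integrable coefficients, so we may differentiate under $E$ at $t=0$.
This gives
\begin{equation}\label{eq:parts}
E\tr\big(V^*D_H(w)\,P_s(w^*)\big)=-E\tr\big(P_s(V^*w)\,D_H(w^*)\big).
\end{equation}
Both sides are complex linear in $H$, so \eqref{eq:parts} holds for every $H\in\M_\K$.

Now take $H=V$ and apply $\Av_\K$.
By Lemma~\ref{lem:average}, $\Av_\K V^*D_V(w)=\Delta$.
By H\"older's inequality, $\|w\|_2\leq C$ and $\|D_V(w^*)\|_2\leq2kC$, where $C=\sup_N\prod_j\|x_j\|_{2k}$.
The Cauchy--Schwarz inequality and the second identity of the lemma therefore give
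\[
\big|E\tr\big(\Delta\,P_s(w^*)\big)\big|
\leq 2kC\,\Av_\K\|P_s(V^*w)\|_2
\leq\frac{2kC^2}{N}.\qedhere
\]
\end{proof}

\subsection{Tracing out a string.}
Call a word \emph{reduced} if $(\iota_1,\ldots,\iota_k)$ is, and \emph{centred} if $\varphi(x_j)=0$ for every $j$.
Its \emph{support} is $\K_{\iota_1}\cup\cdots\cup\K_{\iota_k}$.

\begin{thm}\label{thm:vanish}
If $w$ is a reduced centred word whose support meets $T\subseteq S$, then $P_T(w)\approx0$.
\end{thm}

\begin{proof}
Assume the result for all words shorter than $w$ and all $T$; for $k=1$ this assumes nothing.
Choose $s\in T$ in the support of $w$.
As $P_T=P_TP_s$, it is enough to show that $P_s(w)\approx0$.

If $s\notin\K$, then $s$ is in the support of $x_2\cdots x_k$, and $P_s(w)=x_1P_s(x_2\cdots x_k)\approx0$ by induction.

Suppose that $s\in\K$.
We claim that $\Delta\approx w$.
The term $j=1$ of \eqref{eq:Delta} is $(x_1-\tr x_1)x_2\cdots x_k\approx w$.
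Let $j\in B$ with $j>1$.
Then $P_\K(w_{j-1})\approx0$ by induction.
Since $w$ is reduced, there is an $\ell$ with $1<\ell<j$ and $\K_{\iota_\ell}\cap\K\neq\emptyset$.
Since $x_j\in\M_\K$, we may move it to the front by \eqref{eq:rules}.
With $c=\varphi(x_jx_1)$, this gives
\[
P_\K(w_j)=P_\K\big((x_jx_1-c)\,x_2\cdots x_{j-1}\big)+c\,P_\K(x_2\cdots x_{j-1}).
\]
Regard $x_jx_1-c\in\A_{\iota_1}$ as a single letter.
Both words on the right are then reduced, centred and shorter than $w$, and their supports meet $\K$ because they contain the letter $x_\ell$.
Hence $P_\K(w_j)\approx0$ as well, and the claim follows.

By the claim and Proposition~\ref{prop:SD},
\[
\|P_s(w)\|_2^2=E\tr\big(w\,P_s(w^*)\big)=E\tr\big(\Delta\,P_s(w^*)\big)+o(1)\longrightarrow0.\qedhere
\]
\end{proof}

What remains is the usual argument that $\varepsilon$-freeness determines all mixed moments, as in \cite{SW}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
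Taking $T=S$ in Theorem~\ref{thm:vanish} shows that $\tr w\to0$ in $L^2$ for each reduced centred word.
We deduce, by induction on length, that the trace of any word converges in $L^2$ to a constant.
If the word is not reduced, choose a pair $j<m$ violating Definition~\ref{def:free} with $m-j$ minimal.
The letters between $x_j$ and $x_m$ act on strings outside $\K_{\iota_j}$, so we may move $x_j$ past them and merge it with $x_m$, obtaining a shorter word.
If the word is reduced, write $x_j=(x_j-\varphi(x_j))+\varphi(x_j)$ and expand.
The result is a reduced centred word plus a linear combination of $1$ and shorter words.

Thus $\varphi=\lim_NE\tr$ is a tracial state on the $*$-algebra $\A$ generated by all the $\A_\iota$, and it gives the limiting $*$-distribution.
It vanishes on reduced centred words, and $\A_\iota$ commutes with $\A_\kappa$ when $\K_\iota\cap\K_\kappa=\emptyset$.
So the $\A_\iota$ are $\varepsilon$-free in $(\A,\varphi)$.
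\end{proof}

The argument bypasses the exact finite $N$ moment formula \cite[Theorem 6]{CC}, and does not reprove it.

\section{Further considerations.}
\label{sec:further}

\subsection{The orthogonal case.}
The law of the $U_\iota$ entered only through Proposition~\ref{prop:SD}, so a change of group requires only that we check that proposition again.

\begin{thm}[{\cite[Theorem 9]{CC}}]\label{thm:orth}
Theorem~\ref{thm:main} remains true when each $U_\iota$ is Haar distributed on the group of real orthogonal matrices in $\M_{\K_\iota}$.
\end{thm}

\begin{proof}
Invariance now gives \eqref{eq:parts} for real skew-symmetric $H\in\M_\K$.
As $V$ is real, we may take $H=V-V^*$.
After averaging, the right side is $O(N^{-1})$ as before.
The left side becomes $E\tr((\Delta-\Delta')P_s(w^*))$, where $\Delta'$ is given by \eqref{eq:Delta} with $P_\K$ replaced by $Q(x)=\Av_\K V^*xV^*$.

By \eqref{eq:entries}, the average of $V_s^*e_{ab}V_s^*$ is $N^{-1}e_{ba}$.
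So $Q$ is $N^{-\#\K}$ times the transposition on the strings of $\K$.
This transposition only permutes matrix entries, whence $\|Q(x)\|_2\leq N^{-1}\|x\|_2$.
Each term of $E\tr(\Delta'P_s(w^*))$ has the form $\pm E\tr(Q(w_i)r)$ with $r$ bounded, and is therefore $O(N^{-1})$ by the Cauchy--Schwarz inequality.
This proves Proposition~\ref{prop:SD}, and the rest of the proof is unchanged.
\end{proof}

The matrices $A_{\iota,\alpha}$ may be complex here, and no convergence is assumed for moments which mix them with their transposes.

\subsection{Strings of unequal size.}
Suppose that the string $s$ carries $M_{N_s}(\C)$, where $N_s$ depends on $N$, and let $S_\infty$ be the set of strings with $N_s\to\infty$.

\begin{cor}
Theorems~\ref{thm:main} and~\ref{thm:orth} hold in this setting, with no condition on the rates of growth, provided that every non-empty intersection $\K_\iota\cap\K_\kappa$ meets $S_\infty$ (the case $\iota=\kappa$ included).
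\end{cor}

\begin{proof}
Lemma~\ref{lem:average} and Proposition~\ref{prop:SD} hold with $N_s$ in place of $N$, as does the bound on $Q$.
Prove Theorem~\ref{thm:vanish} under the hypothesis that the support of $w$ meets $T\cap S_\infty$, choosing $s$ in this intersection.
Each use of the induction hypothesis remains valid, because $s\in S_\infty$ and $\K_{\iota_\ell}\cap\K$ meets $S_\infty$.
Every support meets $S_\infty$, so we may again conclude by taking $T=S$.
\end{proof}

\end{document}
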